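\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\tka}{\tilde\kappa}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\bA}{{\bf A}}
\newcommand{\bI}{{\bf I}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bff}{{\bf f}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bu}{{\bf u}}
\newcommand{\hg}{\hat{\bf g}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\tr}{\operatorname{tr}}
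\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{\sf A Lubrication Model of Coating Flows over a Curved Substrate
with Proven Fourth-Order Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A thin film of viscous fluid, of aspect ratio $\ep$, coats an arbitrary
smooth closed surface and creeps under surface tension and gravity.  We
derive a model for its thickness which conserves volume and dissipates
the exact energy.  We prove that the three-dimensional free-surface
Stokes flow exists over any time interval on which the leading-order
film stays smooth and positive, and that the model follows it with error
$O(\ep^4)$.  The same proof justifies the model of Roy, Roberts \&
Simpson, and shows that its error is generically of order $\ep^2$, or of
order $\ep$ on the longer time scale of a sphere.  Exact solutions on
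planes and fibres provide checks on the coefficients.
\end{abstract}

\tableofcontents

\section{Introduction}

Industrial coatings and biological linings seldom lie on flat walls, and
the shape of the wall largely decides where the liquid collects.
Schwartz \& Weidner \cite{SW} modelled this effect in two dimensions.
Roy, Roberts \& Simpson \cite{RRS} obtained the standard model for a
general surface in space.  Related equations appear in
\cite{MCC,Howell,HH}, and Rumpf \& Vantzos \cite{RV} found a gradient
flow of the same order of accuracy by optimising the velocity profile in
the viscous dissipation.  Inertia, lateral viscous stresses and further
curvature terms are included in the centre manifold model of Roberts \&
Li \cite{RL} and in the weighted-residual models of Wray, Papageorgiou
\& Matar \cite{WPM}.  The latter build on the work of Ruyer-Quil \&
Manneville \cite{RM} for a plane.

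These derivations do not bound the distance between a solution of the
model and a solution of the fluid equations.  Such bounds are known for
flat substrates.  G\"unther \& Prokert \cite{GP} treated capillary
Stokes flow, Ueno \& Iguchi \cite{UI} treated small waves on an incline,
and Yu \cite{Yu} recently proved an $O(\ep^2)$ bound, global in time,
for two-dimensional Navier--Stokes films.  We know of no corresponding
result for a general curved substrate.  There the limiting equation is
hyperbolic rather than parabolic, so the smoothing that controls a flat
film disappears in the limit.

Here we supply such bounds for creeping flow, and give a model that is
two orders more accurate than that of \cite{RRS}.  Let the substrate
$\cS$ be a smooth, compact, connected surface without boundary, embedded
in space.  It has unit normal $\bn$ pointing into the fluid, curvature
tensor $\bK=-\nabla\bn$ and mean curvature $\ka=\tr\bK$.  The film
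consists of the points ${\bf x}=\bX+\ep y\bn$ with $\bX\in\cS$ and
$0<y<\eta(\bX,t)$.  Put
\begin{equation}
 \bA=\bI-\ep y\bK\,,\quad J=\det\bA\,,\quad
 z(y)=\int_y^\eta J\,dy'\,,\quad \zeta=z(0)\,.
\end{equation}
The flow is driven by the potential $P=-\tka-B\,\hg\cdot{\bf x}$ on the
free surface, where $\tka$ is the exact mean curvature of that surface,
$B$ is a Bond number and $\hg=\hg_s+\hat g_n\bn$ is the direction of
gravity.  Every model below has the form
\begin{equation}
 \zeta_t+\dv\bq=0\,.\label{mass}
\end{equation}
The model of \cite{RRS}, which we call (R), takes
\begin{equation}\begin{split}
 \bq={}&\tfrac13\left[\eta^2\zeta\nabla\tka
   -\tfrac12\ep\eta^4(\ka\bI-\bK)\nabla\ka\right]\\
 &+\tfrac13B\left[\eta^3\hg_s-\ep\eta^4(\ka\bI+\tfrac12\bK)\hg_s
   +\ep\hat g_n\eta^3\nabla\eta\right].
\end{split}\label{rrs}\end{equation}
In the new model, (M4), the flux $\bq$ minimises
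$\frac12\cD(\bq)+\int_\cS\bq\cdot\nabla P$, where
\begin{equation}
 \cD(\bq)=\int_\cS\bq\cdot\bM^{-1}\bq
 +2\ep^2\int_\cS\int_0^\eta
 \left[J|{\bf e}|^2+Jv_y^2-v\dv(J\bU_y)\right]dy\,,\label{D4}
\end{equation}
\begin{align}
 \bM&=\int_0^\eta\frac{z^2}{J}\bA^{-2}dy\,,&
 \bU&=\int_0^y\frac zJ\bA^{-2}dy'\;\bM^{-1}\bq\,,\label{MU}\\
 v&=-\frac1J\dv\int_0^yJ\bU\,dy'\,,&
 {\bf e}&=\sym\left[(\nabla(\bA\bU)-\ep v\bK)\bA^{-1}\right].\label{ve}
\end{align}
Here $\nabla$ and $\dv$ are the covariant operators of $\cS$, taken at
fixed $y$.  The integrals in $y$ are of rational functions, and $\bq$
solves a linear second-order elliptic equation on $\cS$.  Setting
$\ep=0$ inside the double integral of (\ref{D4}) gives a simpler model,
(M3), with
\begin{equation}\begin{split}
 \cD(\bq)=\int_\cS\bq\cdot\bM^{-1}\bq+\ep^2\int_\cS\frac1\eta\Big[
 &\tfrac{12}5|\Gamma|^2-\tfrac{69}{10}\Gamma:W+\tfrac{51}{10}|W|^2\\
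 &+3(\tr\Gamma)^2-\tfrac{15}2\tr\Gamma\tr W+\tfrac92(\tr W)^2\Big]\,,
\end{split}\label{D3}\end{equation}
where $\Gamma=\sym\nabla\bq$ and $W=\sym(\bq\otimes\nabla\eta)/\eta$.

As Howell \cite{Howell} noted, substrates of constant mean curvature
form a regime of their own.  We treat two regimes together by writing
$B=\theta B_0$, with $B_0$ fixed, and $\tau=\theta t$.
\begin{itemize}
\item[I.] The substrate is arbitrary, $\theta=1$ and
 $\Pi=-\ka-B_0\hg\cdot\bX$.
\item[II.] The mean curvature is constant, $\theta=\ep$ and
 $\Pi=-\Delta\eta-|\bK|^2\eta-B_0\hg\cdot\bX$.
\end{itemize}
In either regime the leading-order equation is
\begin{equation}
 \eta_\tau=\tfrac13\dv(\eta^3\nabla\Pi)\,,\qquad
 \eta|_{\tau=0}=\eta_{\rm in}\,.\label{lead}
\end{equation}
It is of first order in regime I and parabolic in regime II, so smooth
positive data always give a smooth positive solution for some time.  Let
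(S) denote the Stokes problem of \S\S\ref{seq}--\ref{sbc}.  A
\emph{solution} of any of the four systems means one whose thickness is
positive and is $H^1$ in time with values in $H^6(\cS)$.

\begin{theorem}
Suppose that (\ref{lead}) has a smooth positive solution $\eta_0$ for
$0\le\tau\le T$.  For all sufficiently small $\ep$, each of {\rm(S)},
{\rm(M4)}, {\rm(M3)} and {\rm(R)} has a unique solution for
$0\le t\le T/\theta$ with initial thickness $\eta_{\rm in}$.  Fix $k$,
and let $\|\cdot\|$ be the maximum of the $C^k(\cS)$ norm over this
interval.  Then the following hold as $\ep\to0$.
\begin{enumerate}
\item[\rm(a)] There are smooth functions $\eta_j(\bX,\tau)$, independent
of $\ep$, such that $\|\eta_{\rm S}-\sum_{j<N}\ep^j\eta_j\|=O(\ep^N)$
for every $N$.
\item[\rm(b)] The errors of the models are
\[
 \|\eta_{\rm S}-\eta_{\rm M4}\|=O(\ep^4)\,,\quad
 \|\eta_{\rm S}-\eta_{\rm M3}\|=O(\ep^3)\,,\quad
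 \|\eta_{\rm S}-\eta_{\rm R}\|=O(\ep^2/\theta)\,.
\]
\item[\rm(c)] For each $\eta_{\rm in}$ in an open dense set of smooth
positive functions, there is $c>0$ such that
$\|\eta_{\rm S}-\eta_{\rm R}\|\ge c\,\ep^2/\theta$.
\end{enumerate}
\end{theorem}

No symmetry is assumed, and the variations in thickness need not be
small.  The theorem does not cover inertia, contact lines, or times
after the solution of (\ref{lead}) breaks down.

In \S\ref{scoord} we write (S) in a form that involves no pressure and
no constraint.  The model is derived in \S\ref{smodel}, where we also
compare its flux with the true flux.  In \S\ref{sstab} we prove a
stability estimate, uniform in $\ep$, and deduce the theorem.  Some
particular flows are examined in \S\ref{sex}.

\subsection{Equations of motion}\label{seq}

Let $L_0$ be the size of the substrate, $\sigma$ the surface tension,
$\mu$ the viscosity and $\rho_0$ the density.  We measure length in units
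of $L_0$, velocity in units of $\sigma/\mu$, pressure in units of
$\sigma/L_0$ and time in units of $\mu L_0/(\sigma\ep^2)$.  Then
$B=\rho_0gL_0^2/\sigma$.  With the hydrostatic part removed from the
pressure $p$, the velocity in the film $\Omega$ obeys the
three-dimensional equations
\begin{equation}
 \dv\bu=0\,,\qquad \nabla p=\Delta\bu\,.\label{stokes}
\end{equation}

\subsection{Boundary conditions}\label{sbc}

Let $\tilde\bn$ be the outward unit normal of the free surface $\cF$.
\begin{enumerate}
\item There is no slip: $\bu=0$ on $\cS$.
\item Stresses balance: $(2\sym\nabla\bu-p\bI)\tilde\bn=-P\tilde\bn$ on
$\cF$.
\item The surface $\cF$ moves with normal speed
$\ep^{-2}\bu\cdot\tilde\bn$.
\end{enumerate}
At each instant $\bu$ is understood to be the weak solution of
(\ref{stokes}) under the first two conditions.

\section{The coordinate system}\label{scoord}

All formulae are written with tensors on $\cS$, so umbilic points need
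no special treatment.

\subsection{Incompressible fields in the film}

Every divergence-free field that vanishes on $\cS$ can be written
\begin{equation}
 \bu=\ep^2\bA\bU+\ep^3v\,\bn\,,\qquad
 \bU=J^{-1}\psi_y\,,\quad v=-J^{-1}\dv\psi\,,\label{psi}
\end{equation}
for a unique tangent field $\psi(\bX,y)$ with $\psi=\psi_y=0$ at $y=0$.
This is because $J\dv\bu=\ep^2[\dv(J\bU)+(Jv)_y]$.  The total flux is
$\bq=\gamma\psi:=\psi(\bX,\eta(\bX))$.  On $\cF$ we have
\[
 \bu\cdot\tilde\bn\,dA=-\ep^3(\dv\psi+\nabla\eta\cdot\psi_y)\,d\cS
 =-\ep^3\dv\bq\,d\cS\,,
\]
so the kinematic condition is exactly (\ref{mass}).

A tangent displacement $d\bX$ moves ${\bf x}$ by $\bA\,d\bX$.  Hence the
tangential, mixed and normal parts of $\sym\nabla\bu$ are $\ep^2{\bf e}$,
$\frac12\ep(\bA\bU_y+\ep^2\bA^{-1}\nabla v)$ and $\ep^2v_y$, with
${\bf e}$ as in (\ref{ve}).  The scaled dissipation
$2\ep^{-3}\int_\Omega|\sym\nabla\bu|^2$ is therefore
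\begin{equation}
 a(\psi,\psi)=\int_\cS\int_0^\eta\left[
 |\bA\bU_y+\ep^2\bA^{-1}\nabla v|^2+2\ep^2|{\bf e}|^2+2\ep^2v_y^2
 \right]J\,dy\,.\label{a}
\end{equation}
Let $a(\psi,\phi)$ be the associated symmetric form, and let
$\ip\cdot\cdot$ be the inner product of $L^2(\cS)$.  The weak form of
the Stokes problem is $a(\psi,\phi)=\ip P{\dv\gamma\phi}$ for all
$\phi$.

\subsection{Geometry of the free surface}

The energy of the film is
$\cE=\ep^{-1}(\mbox{area}\,\cF-B\int_\Omega\hg\cdot{\bf x})$, and its
first variation is $\ip P{\delta\zeta}$.  The potential $P$ is a smooth
function of $(\ep,\bX,\eta,\nabla\eta,\nabla^2\eta)$, with
\begin{equation}
 P=-\ka-\ep(\Delta\eta+|\bK|^2\eta)
   -B\,\hg\cdot(\bX+\ep\eta\bn)+O(\ep^2)\,.\label{P}
\end{equation}
Thus $\nabla P=\theta(\nabla\Pi+O(\ep))$.  We write $P_0$ for the value
of $P$ at $\ep=0$; it is constant in regime II.

Let $\La=(1-\Delta)^{1/2}$.  The derivative $P'$ of $P$ with respect to
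$\zeta$ is the second variation of $\cE$, and so is symmetric.  By
(\ref{P}), at a smooth $\eta$,
\begin{equation}
 P'\om=\ep(L\om+\beta\om)\,,\qquad L=\La^2+\ep L_1\,,\label{L}
\end{equation}
where $L_1$ is a symmetric second-order operator.  Its coefficients and
the function $\beta$ are smooth, uniformly in $\ep$.

\subsection{Mapping to a fixed domain}

Put $y=Y(\bX,s)$ for $0\le s\le1$, where $Y_s>0$, $Y|_{s=0}=0$ and
$Y|_{s=1}=\eta$.  Unless stated otherwise, $Y=s\eta$.  From now on
$\psi$ is regarded as a function of $(\bX,s)$.  Then
$\gamma\psi=\psi|_{s=1}$, and neither $\gamma$ nor the set of admissible
fields depends on $\eta$.  Write $\partial=(\partial_s,\ep\nabla)$ and
\[
 j\psi=(\psi_{ss},\ \psi_s,\ \ep\nabla\psi_s,\ \ep\dv\psi,\
 \ep^2\nabla\dv\psi)\,.
\]
By the chain rule,
\begin{equation}
 \bU=\frac{\psi_s}{JY_s}\,,\qquad
 \ep v=-\frac{\ep\dv\psi}J+\ep\nabla Y\cdot\bU\,.\label{chain}
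\end{equation}
Each of the three quantities squared in (\ref{a}) is a combination of
$(\bU,\ep v)$ and $\partial(\bU,\ep v)$.  Consequently
\begin{equation}
 a(\psi,\psi)=\int_\cS\int_0^1
 \left|C_1\,j\psi+C_2(\partial^2Y\otimes\psi_s)\right|^2ds\,,
 \label{struct}
\end{equation}
where the tensors $C_1$ and $C_2$ are smooth functions of
$(\ep,\bX,Y,\partial Y)$.  When $Y=s\eta$, the arguments $\ep$,
$\ep\nabla Y$ and $\partial^2Y$ are all $O(\ep)$.  Setting them to zero,
while leaving $j\psi$ alone, gives the \emph{frozen} integrand
\begin{equation}
 \eta^{-3}|\psi_{ss}-\eta^2\ep^2\nabla\dv\psi|^2
 +2\eta^{-1}\left(|\ep\sym\nabla\psi_s|^2+|\ep\dv\psi_s|^2\right).
 \label{frozen}
\end{equation}

\section{Lubrication model from least dissipation}\label{smodel}

The Stokes flow minimises $\frac12a(\psi,\psi)+\ip{\nabla P}{\gamma\psi}$.
As in \cite{RV}, we restrict this principle to one velocity profile for
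each flux.  Our profile is in error by $O(\ep^2)$.  The classical
stationarity of Ritz approximations then makes the error in the flux
$O(\ep^4)$, provided that the dissipation is evaluated to that accuracy.

\subsection{The shear profile and the model}

Integration by parts gives
$\bq=\int_0^\eta J\bU\,dy=\int_0^\eta z\bU_y\,dy$.  Among profiles with
this flux, the shear dissipation $\int_0^\eta J|\bA\bU_y|^2dy$ is least
when $J\bA^2\bU_y/z$ is independent of $y$.  That is the profile
(\ref{MU}), and the least value is $\bq\cdot\bM^{-1}\bq$.  Denote the
corresponding field $\psi$ by $\Psi\bq$, so that $\gamma\Psi\bq=\bq$.

Insert $\Psi\bq$ into (\ref{a}).  The cross term is
$2\ep^2J\bU_y\cdot\nabla v$.  Since $\bU_y=0$ at $y=\eta$, it may be
integrated by parts along $\cS$ with no boundary term.  With $\cD$ from
(\ref{D4}), the result is
\begin{equation}
 a(\Psi\bq,\Psi\bq)=\cD(\bq)
 +\ep^4\int_\cS\int_0^\eta J|\bA^{-1}\nabla v|^2dy\,.\label{ritz}
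\end{equation}
Omitting the last term gives (M4).  Equation (\ref{mass}) conserves
volume, and the minimising flux satisfies
\begin{equation}
 \frac{d\cE}{dt}=\ip{\nabla P}\bq=-\cD(\bq)\,.
\end{equation}
The same holds for (M3).  Lemma~\ref{lform} below shows that $\cD$ is
positive definite for small $\ep$.

To obtain (\ref{D3}), note that at $\ep=0$ we have $\Psi\bq=F(s)\bq$ with
$F=\frac12(3s^2-s^3)$.  With $G=(sF')'=6s-\frac92s^2$,
\begin{gather*}
 \eta\,{\bf e}=F'\Gamma-GW\,,\qquad v_y=-\tr{\bf e}\,,\\
 -v=F\tr\Gamma-sF'\tr W\,,\qquad \eta^2\dv\bU_y=F''\tr\Gamma-G'\tr W\,.
\end{gather*}
The integrals over $0<s<1$ of $F'^2$, $F'G$ and $G^2$ are $\frac65$,
$\frac{69}{40}$ and $\frac{51}{20}$.  Those of $FF''$, $FG'+sF'F''$ and
$sF'G'$ are $\frac3{10}$, $\frac3{10}$ and $-\frac3{10}$.  These values
give (\ref{D3}).  The flux equation of (M3) is thus
\begin{equation}
 \bM^{-1}\bq+\ep^2\left(\eta^{-1}\Theta\nabla\eta-\dv\Sigma\right)
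 =-\nabla P\,,\label{EL}
\end{equation}
where
\begin{align*}
 \eta\Sigma&=\tfrac{12}5\Gamma-\tfrac{69}{20}W
   +(3\tr\Gamma-\tfrac{15}4\tr W)\bI\,,\\
 \eta\Theta&=\tfrac{51}{10}W-\tfrac{69}{20}\Gamma
   +(\tfrac92\tr W-\tfrac{15}4\tr\Gamma)\bI\,.
\end{align*}
Expanding (\ref{MU}), and using $\bK^2=\ka\bK-(\det\bK)\bI$, gives
\begin{equation}
 \bM=\tfrac13\eta^3\bI+\ep\eta^4(\tfrac16\bK-\tfrac13\ka\bI)
 +\ep^2\eta^5\left[(\tfrac1{20}\ka^2+\tfrac16\det\bK)\bI
 -\tfrac1{15}\ka\bK\right]+O(\ep^3)\,.\label{Mexp}
\end{equation}

\subsection{A common form for the four systems}

We have
$-\nabla P=\nabla\tka+B(\hg_s-\ep\eta\bK\hg_s+\ep\hat g_n\nabla\eta)$.
So the flux (\ref{rrs}) equals
$-\frac13\eta^2\zeta(\nabla P-\ep{\bf m})$, where ${\bf m}$ is a smooth
function of $(\ep,\bX,\eta,\ep\nabla\eta)$ and
\begin{equation}
 {\bf m}=\tfrac12\eta(\ka\bI-\bK)\nabla P_0+O(\ep)\,.\label{m}
\end{equation}
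Put ${\bf m}=0$ for the other systems.  For the three models let
$\psi=\bq$, and let $\gamma$ be the identity.  All four systems then read
\begin{equation}
 \zeta_t+\dv\gamma\psi=0\,,\qquad
 a(\psi,\phi)=\ip P{\dv\gamma\phi}+\ep\ip{\bf m}{\gamma\phi}
 \quad\mbox{for all }\phi\,,\label{common}
\end{equation}
with the following forms $a$, norms $\nn\cdot_r$ and indices $\alpha$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
 &a(\psi,\psi)&\nn\psi_r^2&\alpha\\ \hline
 \mbox{(S)}&\mbox{(\ref{a})}&\int_0^1\left(\|\psi_{ss}\|_r^2
 +\ep^2\|\psi_s\|_{r+1}^2+\ep^4\|\dv\psi\|_{r+1}^2\right)ds&\frac12\\
 \mbox{(M4), (M3)}&\cD(\bq)&\|\bq\|_r^2+\ep^2\|\bq\|_{r+1}^2&1\\
 \mbox{(R)}&\int_\cS3|\bq|^2/(\eta^2\zeta)&\|\bq\|_r^2&2
\end{array}
\]
Here $\|f\|_r=\|\La^rf\|_{L^2}$ is the norm of $H^r=H^r(\cS)$.  On vector
fields we define $\La$ by the Hodge Laplacian, so that it commutes with
$\dv$.  Let $V^r$ be the space of fields with $\nn\psi_r<\infty$,
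including for (S) the conditions $\psi=\psi_s=0$ at $s=0$.  For (S),
$\nn\psi_r$ is equivalent to the norm of $j\psi$ in $L^2_sH^r$, and it
controls $\psi_s$ in $L^\infty_sH^r$.  At fixed $\ep$ each system will
turn out to be parabolic of order $2\alpha$.

We use three standard facts about closed surfaces \cite{Taylor}.
\begin{itemize}
\item For $r>1$, $H^r$ is an algebra on which smooth functions act
smoothly by composition, and its elements multiply $H^k$ boundedly for
$|k|\le r$.
\item The commutator of $\La^r$ with a pseudodifferential operator of
order $n$ has order $r+n-1$.
\item If a scalar operator $T$ of order $n$ has an imaginary principal
symbol, then $T+T^*$ has order $n-1$.
\end{itemize}
For the rest of this section $\eta$ ranges over a bounded set of smooth
functions with a positive lower bound, and $\ep$ is small.  Throughout,
$C$ and $c$ are positive constants independent of $\ep$.

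\begin{lemma}\label{lform}
The following hold for each system, with $r$ a non-negative integer in
{\rm(ii)} and {\rm(iii)}, and any real number in {\rm(iv)}.
\begin{enumerate}
\item[\rm(i)] $c\nn\psi_0^2\le a(\psi,\psi)\le C\nn\psi_0^2$.
\item[\rm(ii)] $|a(\La^r\psi,\phi)-a(\psi,\La^r\phi)|
 \le C\nn\psi_{r-1}\nn\phi_0$.
\item[\rm(iii)] The map $\psi\mapsto a(\psi,\cdot)$ and its inverse are
bounded between $V^r$ and the dual of $V^{-r}$, uniformly in $\ep$.
\item[\rm(iv)] $\|\gamma\phi\|_r+\ep^{3/2}\|\dv\gamma\phi\|_{r+1-\alpha}
 \le C\nn\phi_r$.  Except for {\rm(R)}, also
 $\ep\|\dv\gamma\phi\|_r\le C\nn\phi_r$.
\item[\rm(v)] $\|f\|_{\alpha-1}\le
 C\sup_\phi\ip f{\dv\gamma\phi}/\nn\phi_0+C\|f\|_{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For (R) this is immediate.  For (M4) and (M3), the integrand of $\cD$
is a quadratic form in $(\bq,\ep\nabla\bq)$ whose coefficients are smooth
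functions of $(\ep,\bX,\eta,\ep\nabla\eta)$.  By (\ref{D3}) they are
within $O(\ep)$ of those of the frozen integrand
\begin{equation}
 3\eta^{-3}|\bq|^2
 +\eta^{-1}\left(\tfrac{12}5|\ep\Gamma|^2+3|\ep\tr\Gamma|^2\right).
 \label{frozenM}
\end{equation}
Now use the identity
$2\int|\Gamma|^2=\int(|\nabla\bq|^2+|\dv\bq|^2-\det\bK\,|\bq|^2)$.

For (S) the upper bound follows from (\ref{struct}).  For the lower
bound, cover $\cS$ by discs of radius $\ep$ with bounded overlap.  After
a rigid motion and a dilation by $1/\ep$, the part of the film above a
disc is the image of a right circular cylinder under a map within
$O(\ep)$ of the identity in $C^1$.  The heights of these cylinders lie in
a compact subset of $(0,\infty)$.  On them, Korn's inequality
$\|\bu\|_{H^1}\le C\|\sym\nabla\bu\|_{L^2}$ holds uniformly for fields
that vanish on the base.  The map alters $\sym\nabla\bu$ by
$O(\ep)|\nabla\bu|$, which is absorbed.  Summing over the discs gives
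\[
 \int_\Omega\left(|\nabla\bu|^2+\ep^{-2}|\bu|^2\right)
 \le C\int_\Omega|\sym\nabla\bu|^2.
\]
So $a(\psi,\psi)^{1/2}$ controls $(\bU,\ep v)$ and $\partial(\bU,\ep v)$
in $L^2$.  Inverting (\ref{chain}) shows that it controls $j\psi$.

(ii) The coefficients of $a$ are smooth uniformly in $\ep$, and $\La^r$
commutes with $\partial_s$ and $\dv$.  Move $\La^r$ from one argument to
the other.  Each commutator is of one order less.

(iii) For $r=0$ this is (i) and the Lax--Milgram lemma.  Suppose that it
holds for $r-1$, and that $|a(\psi,\phi)|\le\nn\phi_{-r}$ for all $\phi$.
The operators $T=\La^r(1+\delta\La)^{-r}$, $0<\delta<1$, are bounded on
$V^0$ and satisfy (ii) uniformly in $\delta$.  Taking $\phi=T^2\psi$
gives $\nn{T\psi}_0\le C(1+\nn\psi_{r-1})\le C$.  Let $\delta\to0$.

(iv) For (S), since $\psi$ vanishes at $s=0$,
\[
 \|\dv\gamma\phi\|_{r+1/2}^2
 =2\int_0^1\ip{\La^{r+1}\dv\phi}{\La^r\dv\phi_s}\,ds
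 \le C\ep^{-3}\nn\phi_r^2\,.
\]
The other bounds follow directly from the definitions.

(v) Let $h$ have mean zero.  Take $\phi=\nabla\Delta^{-1}h$ for the
models, and $\phi=s^2e^{-(1-s)\La}\nabla\Delta^{-1}h$ for (S).  Then
$\dv\gamma\phi=h$, and expansion in eigenfunctions gives
$\nn\phi_0\le C\|h\|_{1-\alpha}$.  By duality this bounds the mean-zero
part of $f$.  The mean is bounded by $C\|f\|_{-1}$.
\end{proof}

\subsection{Perturbation solution}

For a smooth tangent field $\bff$, let $\psi^\bff$ solve
$a(\psi^\bff,\phi)=-\ip\bff{\gamma\phi}$.  The field in (\ref{common})
corresponds to $\bff=\nabla P-\ep{\bf m}$.

\begin{lemma}\label{lexp}
For each system, $\psi^\bff=\sum_{j<N}\ep^j\psi_j+O(\ep^N)$ in $V^r$, for
all $N$ and $r$.  Each $\gamma\psi_j$ is a linear differential expression
in $\bff$, whose coefficients are smooth functions of $\bX$ and of
finitely many derivatives of $\eta$.  The first term is
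$\psi_0=-\frac13\eta^3F\bff$, where $F$ is read as $1$ for the models.
The expansion may be differentiated with respect to a parameter on which
$\eta$ and $\bff$ depend smoothly.
\end{lemma}

\begin{proof}
Consider (S), with $\psi$ smooth.  Integrate by parts along $\cS$ to
remove all tangential derivatives from $\phi$, and then write $\phi$ and
$\phi_s$ as integrals of $\phi_{ss}$.  This gives
\begin{equation}
 a(\psi,\phi)=\int_0^1\ip{T_\ep\psi}{\phi_{ss}}ds\,,\qquad
 \ip\bff{\gamma\phi}=\int_0^1\ip{(1-s)\bff}{\phi_{ss}}ds\,.\label{T}
\end{equation}
The operator $T_\ep$ is differential in $\bX$, integro-differential in
$s$, and smooth in $\ep$.  Its Taylor coefficients $T_i$ begin with
$T_0=\eta^{-3}\partial_s^2$.  Define $\psi_j$ by
\[
 T_0\psi_0=-(1-s)\bff\,,\qquad T_0\psi_j=-\sum_{i=1}^jT_i\psi_{j-i}\,,
\]
integrating twice from $s=0$.  The remainder $\xi$ after $N$ terms
satisfies $|a(\xi,\phi)|\le C\ep^N\nn\phi_{-r}$, so
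Lemma~\ref{lform}(iii) bounds it.  Differentiating the equation for $\xi$
bounds its derivatives with respect to a parameter.  For the models the
argument is the same, with $a(\bq,\phi)=\ip{T_\ep\bq}\phi$ and
$T_0=3\eta^{-3}$.
\end{proof}

\subsection{Accuracy of the flux}

\begin{lemma}\label{lflux}
The coefficients $\gamma\psi_j$ of {\rm(S)} agree with those of
{\rm(M4)} for $j\le3$, and with those of {\rm(M3)} for $j\le2$.
\end{lemma}

\begin{proof}
Fix $\eta$, $\bff$ and a second field ${\bf h}$, all independent of
$\ep$.  Let $a$ and $\psi^\bff$ refer to (S), and let $\bq^\bff$ be the
solution for (M4).

The field $\psi=\Psi(-\bM\bff)$ has $J\bA^2\bU_y=-z\bff$.  Hence the part
of $a(\psi,\phi)$ that comes from $J|\bA\bU_y|^2$ is exactly
$-\ip\bff{\gamma\phi}$.  The other parts carry a factor $\ep^2$.  Written
as in (\ref{T}), they are at most $C\ep^2\nn\phi_0$.  Thus
$\psi^\bff=\Psi(-\bM\bff)+O(\ep^2)$ in $V^0$.  By (\ref{D4}) and
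Lemma~\ref{lexp}, $\bq^\bff=-\bM\bff+O(\ep^2)$ in every $H^r$.  Therefore
$\xi^\bff=\psi^\bff-\Psi\bq^\bff$ is $O(\ep^2)$ in $V^0$, and
$a(\xi^\bff,\xi^{\bf h})=O(\ep^4)$.

Now expand $a(\xi^\bff,\xi^{\bf h})$ into four terms.  Use the equations
for $\psi^\bff$ and $\psi^{\bf h}$ in the first three, and use
(\ref{ritz}) and the equation for $\bq^\bff$ in the fourth:
\[
 a(\xi^\bff,\xi^{\bf h})=-\ip{\bf h}{\gamma\psi^\bff}
 +\ip\bff{\bq^{\bf h}}+\ip{\bf h}{\bq^\bff}-\ip\bff{\bq^{\bf h}}
 +O(\ep^4)\,.
\]
So $\ip{\bf h}{\bq^\bff-\gamma\psi^\bff}=O(\ep^4)$ for every smooth
${\bf h}$, which proves the first claim.  The second follows because
(M4) and (M3) have the same operators $T_0$, $T_1$ and $T_2$.
\end{proof}

We can now identify the defect of (R).  By Lemma~\ref{lflux} and
(\ref{EL}), the Stokes flux is
$\bq_{\rm S}=-\bM\nabla P+\ep^2(\cdots)+O(\ep^3)$, where the dots contain
at most two derivatives of $\eta$.  By (\ref{Mexp}),
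$\bM=\frac13\eta^2\zeta\bI-\frac16\ep\eta^4(\ka\bI-\bK)+O(\ep^2)$.
Together with (\ref{P}) and (\ref{m}), these give
\begin{equation}
 \bq_{\rm S}-\bq_{\rm R}=-\ep^2\left[\tfrac16\eta^4(\ka\bI-\bK)
 \nabla\Delta\eta+\cdots\right]+O(\ep^3)\,,\label{defect}
\end{equation}
where the dots again contain at most two derivatives of $\eta$.

\section{Stability analysis: validity of the models}\label{sstab}

Agreement of the fluxes does not by itself give agreement of the
solutions, since the defects contain high derivatives of $\eta$.  We
follow a strategy familiar from other singular limits, for example
\cite{dMS}: construct a very accurate approximate solution, prove linear
stability about it, and let the small residual pay for the negative
powers of $\ep$ in the nonlinear terms.  In this section any one of the
four systems is fixed, and written $\zeta_t+\cG(\zeta)=0$ with
$\cG(\zeta)=\dv\gamma\psi$.  Constants are independent of
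$t\in I=[0,T/\theta]$.

\subsection{Approximate solutions}\label{sapprox}

By Lemma~\ref{lexp}, (\ref{P}) and (\ref{m}), the flux has an expansion
$\theta\sum_j\ep^j\bq_j(\eta)$, in which each $\bq_j$ is a nonlinear
differential operator and $\bq_0=-\frac13\eta^3\nabla\Pi$.  Substitute
\[
 \eta^*=\sum_{j<N}\ep^j\eta_j(\bX,\tau)
\]
into (\ref{mass}).  The leading order is (\ref{lead}).  Each later order
is a linear equation
\[
 \partial_\tau\eta_j+\dv\left(\bq_0'(\eta_0)\eta_j\right)
 =\mbox{terms in }\eta_0,\ldots,\eta_{j-1}\,,\qquad
 \eta_j|_{\tau=0}=0\,.
\]
This is a transport equation in regime I, and a uniformly parabolic
fourth-order equation in regime II.  In both cases it has a unique smooth
solution for $0\le\tau\le T$.  Note that $\eta_j$ is determined by
$\eta_{\rm in}$ and the operators $\bq_0,\ldots,\bq_j$.

Let $\zeta^*$ correspond to $\eta^*$.  By Lemma~\ref{lexp}, the residual
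$\rho=\zeta^*_t+\cG(\zeta^*)$ and its derivative $\rho_t$ are $O(\ep^N)$
in every $H^r$.  For small $\ep$ the functions $\eta^*(\cdot,t)$ form a
bounded set of the kind allowed in \S\ref{smodel}.

\subsection{Dependence of the flow on the free surface}

Fix an integer $r\ge3$, and put $\cX_1=H^{r+1+\alpha}$ and
$\cX_0=H^{r+1-\alpha}$.  For $0\le k\le r$ define
\[
 d_k(w)=\ep\|w\|_{k+1}+\ep^{3/2}\|w\|_{k+1+\alpha}\,.
\]
For (S), with thickness $\eta=\eta^*+w$, we choose
\[
 Y=s\eta^*+Ew\,,\qquad Ew=s\,e^{-\ep(1-s)\La}w\,.
\]
Smoothing extensions of this kind go back to Beale \cite{Beale}.  On a
flat substrate, Yu \cite{Yu} also combines one with flux variables and
norms that count only tangential derivatives.  The map $\cG$ does not
depend on the choice of $Y$.

On an eigenfunction of $\ep\La$ with eigenvalue $x$, the operator $E$ is
multiplication by $se^{-x(1-s)}$.  This differs from $s$ by at most $2x$
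in $C^1[0,1]$, apart from a fixed factor, and $\partial^2E$ is bounded by
$C(x+x^2)e^{-x(1-s)}$.  The last function has $L^2_s$ norm at most
$C(x+x^{3/2})$.  Hence
\begin{equation}\begin{split}
 \|(Ew-sw,\ \partial_sEw-w,\ \ep\nabla Ew)\|_{L^\infty_sH^k}
 &\le C\ep\|w\|_{k+1}\,,\\
 \|\partial^2Ew\|_{L^2_sH^k}&\le Cd_k(w)\,.
\end{split}\label{ext}\end{equation}

\begin{lemma}\label{lsmooth}
On a ball in $\cX_1$ about $\zeta^*(t)$, of radius independent of $\ep$
and $t$, the map $\cG$ is smooth into $\cX_0$.  Its first three
derivatives are bounded by $C\ep^{-3}$.
\end{lemma}

\begin{proof}
The pointwise relation between $\zeta$ and $\eta$ is smooth and
invertible, uniformly in $\ep$, so we may work with $w$.  For (S),
(\ref{ext}) shows that $(Y,\partial Y)\in L^\infty_sH^r$ and
$\partial^2Y\in L^2_sH^r$ are uniformly bounded affine functions of
$w\in\cX_1$.  In (\ref{struct}), $C_1$ multiplies
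$j\psi\in L^2_sH^{\pm r}$, while $\partial^2Y$ multiplies only
$\psi_s\in L^\infty_sH^{\pm r}$.  Thus $a$, as a bounded form on
$V^r\times V^{-r}$ and on $V^0\times V^0$, depends smoothly on $w$ with
uniformly bounded derivatives.  The same is true for the models, whose
coefficients depend on $(\eta,\ep\nabla\eta)\in H^r$.

On a small fixed ball, $a$ therefore stays coercive, and by
Lemma~\ref{lform}(iii) and a Neumann series its inverse is smooth with
uniformly bounded derivatives.  So are $P\in H^{r-1+\alpha}$ and
${\bf m}\in H^r$.  Finally, Lemma~\ref{lform}(iv) costs a factor
$\ep^{-3/2}$ in the load $\ip P{\dv\gamma\phi}$, and the same factor in
the output $\dv\gamma\psi$.
\end{proof}

The linearisation at $\zeta^*$ needs a much sharper description.  We
split it into transport, capillary levelling and a small remainder.
Below, $a$ and $L$ are evaluated at $\eta=\eta^*$.  Put
\[
 \chi=-\eta^2F\,\nabla P_0\,,\qquad \om_\ep=(1+\ep^2\La^2)^{-1}\om\,.
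\]
The field $\chi$ vanishes in regime II.  The filtered function $\om_\ep$
satisfies
\begin{equation}
 \|\om-\om_\ep\|_k+\ep\|\om_\ep\|_{k+1}+\ep^2\|\om_\ep\|_{k+2}
 \le C\ep\|\om\|_{k+1}\,.\label{filter}
\end{equation}

\begin{lemma}\label{llin}
We have $\cG'(\zeta^*)\om=\dv(\om_\ep\gamma\chi)+\dv\gamma\xi$, where
\begin{equation}
 a(\xi,\phi)=\ep\ip{L\om}{\dv\gamma\phi}+\ell(\phi)\,,\qquad
 |\ell(\phi)|\le Cd_k(\om)\nn\phi_{-k}\quad(0\le k\le r)\,.\label{xi}
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi^*$ be the field in (\ref{common}) for $\eta^*$.  A dot denotes
the variation in the direction $\dot\zeta=\om$, so that
$w=\dot\eta=(1+O(\ep))\om$.  Write $\simeq$ for equality up to a
functional that obeys the bound in (\ref{xi}).  Differentiate
(\ref{common}) and use (\ref{L}).  The terms
$-\ep\ip{\nabla(\beta\om)}{\gamma\phi}$ and
$\ep\ip{\dot{\bf m}}{\gamma\phi}$ are $\simeq0$, so
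\[
 a(\dot\psi,\phi)\simeq\ep\ip{L\om}{\dv\gamma\phi}-\dot a(\psi^*,\phi)\,.
\]
With $\xi=\dot\psi-\om_\ep\chi$, it remains to show that
\begin{equation}
 -\dot a(\psi^*,\phi)\simeq a(\om_\ep\chi,\phi)\,.\label{cancel}
\end{equation}
By Lemma~\ref{lexp}, $\psi^*=\frac13\eta\chi+O(\ep)$ in every $V^n$.

Consider (S), and differentiate (\ref{struct}) in the direction
$\dot Y=Ew$.  Products are estimated as in Lemma~\ref{lsmooth}, with
$\psi^*$ as a smooth multiplier.  We make two replacements.
\begin{itemize}
\item Replace $(\dot Y,\dot Y_s,\ep\nabla\dot Y,\partial^2\dot Y)$ by
$(s\om,\om,0,0)$.  By (\ref{ext}) this costs $Cd_k(\om)\nn\phi_{-k}$.
\item Freeze the coefficients, and replace $j\psi^*$ by
$\frac13\eta(\chi_{ss},\chi_s,0,0,0)$.  This costs
$C\ep\|\om\|_k\nn\phi_{-k}$.
\end{itemize}
What remains is $\om$ times the derivative in $\eta$ of the frozen form
(\ref{frozen}):
\[
 \dot a(\psi^*,\phi)\simeq\int_0^1\ip{\om\chi_{ss}}
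 {-\eta^{-3}\phi_{ss}+\tfrac13\eta^{-1}\ep^2\nabla\dv\phi}\,ds\,.
\]
By (\ref{filter}), $j(\om_\ep\chi)$ differs from
$\om(\chi_{ss},\chi_s,0,0,0)$ by at most $C\ep\|\om\|_{k+1}$ in
$L^2_sH^k$.  So (\ref{frozen}) also gives
\[
 a(\om_\ep\chi,\phi)\simeq\int_0^1\ip{\om\chi_{ss}}
 {\eta^{-3}\phi_{ss}-\eta^{-1}\ep^2\nabla\dv\phi}\,ds\,.
\]
After one integration by parts, the terms containing $\nabla\dv\phi$ are
at most $C\ep\|\om\|_{k+1}\|\ep\dv\phi\|_{L^2_sH^{-k}}$, and so are
$\simeq0$.  This proves (\ref{cancel}) for (S).

For the models, replace $(\dot\eta,\ep\nabla\dot\eta)$ by $(\om,0)$,
replace $(\psi^*,\ep\nabla\psi^*)$ by $(\frac13\eta\chi,0)$, and freeze
the coefficients.  The frozen integrand is (\ref{frozenM}), or its first
term for (R).  Both sides of (\ref{cancel}) are then
$\simeq\ip{3\eta^{-3}\om\chi}\phi$.
\end{proof}

\subsection{The linear stability estimate}

\begin{lemma}\label{lenergy}
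For $f\in L^2(I;\cX_0)$ and $\om(0)\in H^{r+1}$, the equation
$\om_t+\cG'(\zeta^*)\om=f$ has a unique solution in
$L^2(I;\cX_1)\cap H^1(I;\cX_0)$.  It satisfies
\begin{equation}
 \sup_I\|\om\|_{r+1}^2+\ep\int_I\|\om\|_{\cX_1}^2
 \le C\|\om(0)\|_{r+1}^2+\frac C\ep\int_I\|f\|_{\cX_0}^2\,.\label{est}
\end{equation}
The same holds on every initial subinterval of $I$.
\end{lemma}

\begin{proof}
Let $k$ be an integer with $0\le k\le r$.  Replace $\phi$ by $\La^k\phi$
in (\ref{xi}), and apply Lemma~\ref{lform}(ii).  Moving $\La^k$ past $L$
produces the term $\ep^2\ip{[\La^k,L_1]\om}{\dv\gamma\phi}$.  For (R) this
is at most $C\ep^2\|\om\|_{k+2}\nn\phi_0$.  For the other systems it is
at most $C\ep\|\om\|_{k+1}\nn\phi_0$, by Lemma~\ref{lform}(iv).  Hence
\begin{equation}
 \left|a(\La^k\xi,\phi)-\ep\ip{L\La^k\om}{\dv\gamma\phi}\right|
 \le C\left(d_k(\om)+\nn\xi_{k-1}\right)\nn\phi_0\,.\label{xik}
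\end{equation}
Here and below, terms in $\nn\xi_{k-1}$ are absent when $k=0$.

Apply Lemma~\ref{lform}(v) to $L\La^k\om$.  With (\ref{xik}) it gives
$\ep\|\om\|_{k+1+\alpha}\le C(\nn\xi_k+d_k(\om))$.  For small $\ep$ the
$\ep^{3/2}$ part of $d_k$ is absorbed on the left, so
\begin{equation}
 \ep\|\om\|_{k+1+\alpha}\le C\left(\nn\xi_k+\ep\|\om\|_{k+1}\right),
 \quad
 d_k(\om)\le C\left(\ep^{1/2}\nn\xi_k+\ep\|\om\|_{k+1}\right).
 \label{gain}
\end{equation}

Define $\cH_k=\frac12\ip{L\La^k\om}{\La^k\om}$, which is comparable to
$\|\om\|_{k+1}^2$.  Since $L$ is symmetric,
\begin{align*}
 \frac{d\cH_k}{dt}={}&\tfrac12\ip{L_t\La^k\om}{\La^k\om}
 -\ip{L\La^k\om}{\La^k\dv(\om_\ep\gamma\chi)}\\
 &-\ip{L\La^k\om}{\dv\gamma\La^k\xi}+\ip{L\La^k\om}{\La^kf}\,.
\end{align*}
We take the four terms in turn.
\begin{enumerate}
\item By (\ref{L}), the first is at most $C\ep\cH_k$.
\item The second vanishes in regime II.  In regime I, put
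$Th=\La^kL\La^k\dv(h\gamma\chi)$.  As $\om=\om_\ep+\ep^2\La^2\om_\ep$, the
term equals $-\ip{\om_\ep}{T\om_\ep}-\ep^2\ip{\om_\ep}{\La^2T\om_\ep}$.
The operators $T$ and $\La^2T$ have orders $2k+3$ and $2k+5$, and
imaginary principal symbols.  So the term is at most
$C(\|\om_\ep\|_{k+1}^2+\ep^2\|\om_\ep\|_{k+2}^2)\le C\cH_k$.
\item Take $\phi=\La^k\xi$ in (\ref{xik}).  By Lemma~\ref{lform}(i),
(\ref{gain}) and Young's inequality, the third term is at most
$-c\ep^{-1}\nn\xi_k^2+C\ep^{-1}\nn\xi_{k-1}^2+C\ep\cH_k$.
\item The fourth is at most $C\|\om\|_{k+1+\alpha}\|f\|_{k+1-\alpha}$.
\end{enumerate}
Use (\ref{gain}) and Young's inequality again, and recall that
$\ep\le\theta$.  We obtain
\[
 \frac{d\cH_k}{dt}+\frac c\ep\nn\xi_k^2+c\ep\|\om\|_{k+1+\alpha}^2
 \le C\theta\cH_k+\frac C\ep\nn\xi_{k-1}^2+\frac C\ep\|f\|_{\cX_0}^2\,.
\]
Let $\cH=\sum_{k\le r}\delta^k\cH_k$, with $\delta$ small and independent
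of $\ep$.  The terms in $\xi$ on the right are then absorbed, leaving
\begin{equation}
 \frac{d\cH}{dt}+c\ep\|\om\|_{\cX_1}^2
 \le C\theta\cH+\frac C\ep\|f\|_{\cX_0}^2\,.\label{gron}
\end{equation}
Since $\theta t\le T$, Gronwall's inequality gives (\ref{est}) and
uniqueness.

Inequality (\ref{gron}) also holds when $\cG'(\zeta^*)$ is replaced by
$\ep\La^{2\alpha}$, and hence for convex combinations of the two.  The
equation $\om_t+\ep\La^{2\alpha}\om=f$ is solved by expansion in
eigenfunctions.  Existence follows by the method of continuity.
\end{proof}

\subsection{The nonlinear problem}

We now prove the theorem.  Let $Z$ be the space of
$\om\in H^1(I;\cX_1)$ with $\om(0)=0$.  Its norm dominates
$\sup_I\|\om\|_{\cX_1}$.  Write $\cG'=\cG'(\zeta^*(t))$.

Suppose that $f\in H^1(I;\cX_0)$ and $f(0)\in H^{r+1}$.  Let $\om$ be the
solution in Lemma~\ref{lenergy} with $\om(0)=0$, and let $h$ solve
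\[
 h_t+\cG'h=f_t-(\cG')_t\,\om\,,\qquad h(0)=f(0)\,.
\]
The difference $\tilde\om=\int_0^th-\om$ solves the linear equation with
zero initial value and right-hand side $\int_0^t(\cG')_t\,\tilde\om$.  It
vanishes by (\ref{est}) and Gronwall's inequality, so $h=\om_t$.  By
Lemma~\ref{lsmooth}, $(\cG')_t$ has norm at most $C\ep^{-3}$.  Applying
(\ref{est}) to both $\om$ and $h$ gives
\begin{equation}
 \|\om\|_Z\le C\ep^{-5}\left(\|f\|_{H^1(I;\cX_0)}+\|f(0)\|_{r+1}\right).
 \label{Z}
\end{equation}

The function $\zeta=\zeta^*+\om$ solves the nonlinear problem precisely
when
\[
 \om_t+\cG'\om=-\rho-Q(\om)\,,\qquad
 Q(\om)=\cG(\zeta^*+\om)-\cG(\zeta^*)-\cG'\om\,.
\]
For $\om\in Z$, $Q(\om)$ vanishes at $t=0$.  Its time derivative is
\[
 \left[\cG'(\zeta^*+\om)-\cG'\right]\om_t
 +\left[\cG'(\zeta^*+\om)-\cG'-\cG''(\zeta^*)\om\right]\zeta^*_t\,.
\]
So Lemma~\ref{lsmooth} gives, for small $\om_1,\om_2\in Z$,
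\begin{equation}
 \|Q(\om_1)-Q(\om_2)\|_{H^1(I;\cX_0)}
 \le C\ep^{-3}\left(\|\om_1\|_Z+\|\om_2\|_Z\right)\|\om_1-\om_2\|_Z\,.
 \label{Q}
\end{equation}
The interval $I$ has length at most $T/\ep$, so the norms of $\rho$ that
appear in (\ref{Z}) are $O(\ep^{N-1})$.

Take $N\ge16$ and $\ep$ small.  By (\ref{Z}) and (\ref{Q}), solving the
linear equation with right-hand side $-\rho-Q(\om)$ is a contraction of
the ball $\|\om\|_Z\le\ep^9$.  Its fixed point gives a solution on all of
$I$, with
\begin{equation}
 \sup_I\|\eta-\eta^*\|_{\cX_1}\le C\|\om\|_Z\le C\ep^{N-6}\,.
 \label{final}
\end{equation}

For uniqueness take $r=3$, so that $H^6\subset\cX_1$.  For any other
solution, the $Z$ norm of $\zeta-\zeta^*$ over $[0,t]$ is continuous in
$t$ and starts from zero.  While it is at most $\ep^9$, the contraction
estimate on $[0,t]$ shows that the two solutions coincide.  The norm is
then $O(\ep^{10})$, so it never reaches $\ep^9$.

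Since $r$ and $N$ are arbitrary, (\ref{final}) shows that the solution of
each system has the complete expansion constructed in
\S\S\ref{sapprox}.  For (S) this is part (a).

By Lemma~\ref{lflux}, and because $\nabla P=O(\theta)$, the operators
$\bq_j$ of (S) agree with those of (M4) for $j\le3$ and with those of
(M3) for $j\le2$.  By (\ref{defect}) they agree with those of (R) for
$j<j_0$, where $\ep^{j_0}=\ep^2/\theta$.  The corresponding coefficients
$\eta_j$ therefore agree, which is part (b).

Finally, at $\tau=0$ the values of $\partial_\tau\eta_{j_0}$ for (S) and
(R) differ by the divergence of the bracket in (\ref{defect}), namely
\[
 \tfrac16\eta_{\rm in}^4(\ka\bI-\bK):\nabla\nabla\Delta\eta_{\rm in}
 +\mbox{terms with at most three derivatives of }\eta_{\rm in}\,.
\]
A closed surface has a point where $\bK\ne0$, and there
$\ka\bI-\bK\ne0$.  At that point the expression is a non-constant affine
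function of the fourth derivatives of $\eta_{\rm in}$.  It is therefore
non-zero for an open dense set of data.  For such data the two
coefficients $\eta_{j_0}$ differ, which is part (c).\qed

\section{Examples}\label{sex}

The proof applies equally to periodic films on a periodic substrate with
a compact period cell.  The only part of $P$ that is not periodic is
$-B\hg\cdot\bX$.  It is independent of $\eta$, and enters
(\ref{common}) as the smooth load $B\ip{\hg_s}{\gamma\phi}$.  Thus the
theorem also covers planes and fibres, with the proviso that part (c)
needs $\bK\not\equiv0$.

\subsection{Levelling on a plane}

On a plane (M4) and (M3) coincide.  For a film that varies only with $x$,
equation (\ref{EL}) becomes
\[
 \frac{3q}{\eta^3}-\frac{6\ep^2}{5\eta}\left[\frac92q_{xx}
 -\frac92\frac{q_x\eta_x}\eta-6\frac{q\eta_{xx}}\eta
 +4\frac{q\eta_x^2}{\eta^2}\right]=-P_x\,.
\]
The bracket consists of the second-order viscous terms of Ruyer-Quil \&
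Manneville \cite{RM}.  The theorem shows that in creeping flow, with the
exact curvature, these terms give fourth-order accuracy.

Without gravity, a small ripple of wavenumber $k$ on $\eta=1$ decays in
the model at the rate $\ep k^4/(3+\frac{27}5\lambda^2)$, where
$\lambda=\ep k$.  The exact Stokes rate \cite{Orchard} is
\[
 \frac k{2\ep^2}\,\frac{\sinh\lambda\cosh\lambda-\lambda}
 {\cosh^2\lambda+\lambda^2}
 =\frac{\ep k^4}{3+\frac{27}5\lambda^2-\frac{24}{175}\lambda^4+\cdots}\,.
\]
To leading order, the relative error of (M4) has size
$\frac8{175}\lambda^4$, against $\frac95\lambda^2$ for (R).

\subsection{Fibres and spheres}

On the outside of a fibre of unit radius, put $R=1+\ep\eta$.  The axial
component of (\ref{MU}) is
\[
 M=\frac1{16\ep^3}\left(4R^4\log R-3R^4+4R^2-1\right).
\]
This is the exact mobility of a uniform annular film, as used by
Kliakhandler, Davis \& Bankoff \cite{KDB}.

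On a sphere $\bK=\frac12\ka\bI$, and (\ref{Mexp}) gives the mobility
$\frac13\eta^3-\frac14\ep\ka\eta^4+O(\ep^2)$.  The capillary mobility of
(R) is $\frac13\eta^3-\frac16\ep\ka\eta^4+O(\ep^2)$.  The resulting
difference in flux lies within the truncation error stated in
\cite{RRS}.  In regime II, however, it acts for a time of order $1/\ep$,
and this explains the error of order $\ep$ in part (c).

\subsection{The torus}

A torus with centreline radius $R_1$ and tube radius $R_2<R_1$ belongs to
regime I.  Without gravity, $\nabla P_0$ vanishes on the inner rim, where
$\Delta P_0=R_1/[R_2^2(R_1-R_2)^2]$.  For $\eta_{\rm in}=1$, equation
(\ref{lead}) gives on that rim
\[
 \eta_0=\left(1-\frac{2R_1t}{3R_2^2(R_1-R_2)^2}\right)^{-1/2}.
\]
So the theorem follows a thickening of order one, with error $O(\ep^4)$.
The formula also shows that $T$ must be less than
$3R_2^2(R_1-R_2)^2/(2R_1)$.  The validity of the models after
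(\ref{lead}) breaks down, when capillary ridges form, remains open, as
does the corresponding theorem with inertia.

\end{document}
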